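\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\opt}{\mathrm{opt}}
\title{The Optimal Dependence on the Group Size for Cut and Cycle Hitting Problems on $H$-Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study how the running time of \textsc{Group Feedback Vertex Set} and \textsc{Group Feedback Edge Set} on $H$-minor-free graphs depends on the solution size $k$ and the order $g$ of the group.
\begin{itemize}
\item For every finite group, both problems have randomized algorithms with running time $2^{O(\sqrt{k\log g})}\cdot n^{O(1)}$. Earlier exponents were at least $\sqrt k\log g$.
\item A reduction from 3-SAT shows that this exponent is optimal under the Exponential Time Hypothesis, even on planar graphs, for $\log g$ anywhere between a constant and $k$.
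\item The same algorithm takes $2^{O(\sqrt k)}\cdot n^{O(1)}$ time for \textsc{Odd Cycle Transversal} and \textsc{Edge Bipartization}, and $2^{O(\sqrt{k\log r})}\cdot n^{O(1)}$ time for \textsc{Multiway Cut} with $r$ terminals.
\end{itemize}
The algorithm rests on a new separator lemma. Some optimal solution has a balanced separator that can be described, together with the group labels on it, by $O(\sqrt{k\log g})$ bits.
\end{abstract}

\section{Introduction}
On planar and $H$-minor-free graphs, many parameterized problems can be solved in time exponential in roughly $\sqrt k$. Bandyapadhyay, Lochet, Lokshtanov, Saurabh and Xue~\cite{BLLSX} established this square root phenomenon for eight cut and cycle hitting problems. Two of them contain the others as special cases, up to guessing a partition of the terminals. In \textsc{Group Feedback Vertex Set} (GFVS), the edges carry labels from a group of order $g\ge2$. One has to delete at most $k$ vertices so that the labels along every remaining cycle multiply to the identity. In \textsc{Group Feedback Edge Set} (GFES) one deletes edges instead. The bounds of~\cite{BLLSX} depend on $g$, and that paper asks whether the dependence can be removed or reduced. We consider the following question.
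\begin{center}
\fbox{What is the best running time as a function of both $k$ and $g$?}
\end{center}
A natural guess is $g^{\Theta(\sqrt k)}$, the cost of storing a group element for each vertex of a separator of size $\sqrt k$. We show that one can do better.

\subsection{Previous work}
On general graphs GFVS takes $4^kn^{O(1)}$ time for every group~\cite{IWY}. On planar graphs, subexponential algorithms were given for \textsc{Odd Cycle Transversal} (OCT) in~\cite{LSW}, and for GFVS with a fixed group in~\cite{MMNT}. On $H$-minor-free graphs, the randomized algorithms of~\cite{BLLSX} have the exponents
\begin{itemize}
\item $O(g\sqrt k\log(gk))$ for GFVS and $O(\sqrt k\log g\log^4k)$ for GFES;
\item $O(\sqrt k\log k)$ for OCT and \textsc{Edge Bipartization} (EB).
\end{itemize}
That paper also solves GFVS and GFES in time $(ng)^{O(\sqrt k)}$. Its contraction decomposition was later extended to all $H$-minor-free graphs~\cite{RCD}, and GFVS now has a kernel of size $g^{O(1)}k^{O(\log k)}$~\cite{ESW}. The subexponential algorithms all run a dynamic program of width $\Omega(\sqrt k)$ over group elements. Better kernels therefore cannot take them below $g^{\Omega(\sqrt k)}$.

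\subsection{Our results}
Throughout, $H$ is fixed, $n$ is the size of the graph, and group operations take unit time.

\begin{theorem}\label{thm:main}
GFVS and GFES on $H$-minor-free graphs can be solved in time $2^{O(\sqrt{k\log g})}\cdot n^{O(1)}$ by a randomized algorithm with one-sided error at most $2^{-n}$.
\end{theorem}

Thus the running time is subexponential in $k$ whenever $\log g=o(k)$. A bound of $g^{O(\sqrt k)}$ gives this only for $\log g=o(\sqrt k)$. Section~\ref{sec:app} derives the bounds for the other six problems of~\cite{BLLSX}.

\begin{theorem}\label{thm:lower}
Given a 3-CNF formula with $N$ literal occurrences and an integer $3\le m\le N$, one can construct in polynomial time equivalent planar instances of GFVS and GFES over $\mathbb Z_2^m$, with $k=O(N^2/m)$ and $n=O(k)$.
\end{theorem}

Here $\sqrt{k\log g}=O(N)$. As $m$ varies, $\log g$ ranges from a constant to $\Theta(k)$. Assume the (randomized) Exponential Time Hypothesis, ETH~\cite{IPZ}. Then the exponent of Theorem~\ref{thm:main} cannot be improved anywhere in this range. Taking $m=\varepsilon N$ also excludes the running time $2^{o(k)}(gn)^{O(1)}$, so the dependence on $g$ cannot be removed. Both theorems are unconditional, and only this interpretation needs ETH. See~\cite{KPSXZ} for consequences of faster SAT algorithms. The closest earlier lower bound is the one for planar \textsc{Steiner Forest} in~\cite{PPSL}, which resembles the case $\log g=\Theta(k)$.

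\subsection{Methods: separators that follow the solution}
Put $b=\lceil\log g\rceil$. Suppose first that $G$ is a grid with $O(k)$ vertices, and that deleting the solution $S$ leaves it connected. Cut $G-S$ into connected clusters of about $b$ vertices. The shape of a cluster takes $O(b)$ bits, and one group element determines all labels on it. There are $O(k/b)$ clusters, so a weighted separator theorem gives a separator described by $O(\sqrt{kb})$ bits. It depends on $S$, so we enumerate its description and recurse.

For an arbitrary graph we need to split $G$ into $O(k)$ pieces that have names of constant average length. We build a tree of cells for this purpose. Each cell has a small candidate set, and pieces are named relative to their cell. The cells are separated by \emph{thin} separators. These have so short a description that a cell can be identified without knowing where $S$ crosses its boundary. Finally we find a separator that visits few cells.

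We borrow the separator argument of Alon, Seymour and Thomas~\cite{AST}, Frederickson's divisions~\cite{Fre}, and multiplicative updates in the style of Littlestone~\cite{Lit}. The case of Lemma~\ref{lem:zones} with one zone is known~\cite{GM,MPW}. Our candidate sets adapt arguments of Kratsch and Wahlstr\"om~\cite{KW} and Wahlstr\"om~\cite{Wah}; mimicking networks of the same size for general graphs are in~\cite{ESW}. We do not use the graph minor structure theorem.

\paragraph{Organization.}
Section~\ref{sec:frame} reduces the algorithm to Lemma~\ref{lem:key}, which is proved in Section~\ref{sec:key}. Section~\ref{sec:app} gives the applications and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. The appendix constructs the candidate sets.

\section{Preliminaries}
\paragraph{Basic notations.}
Graphs may have loops and parallel edges, which we ignore when we count edges or take minors. A vertex set is \emph{connected} if it induces a connected graph. We write $N(A)$ for the neighbors of $A$ outside $A$. Weights are nonnegative and are extended to sets by summation. A set $Y$ is a \emph{balanced separator} if each component of $G-Y$ has at most half of the total weight. Logarithms are binary. We put $h=\max\{5,|V(H)|+1\}$, and hidden constants may depend on $h$. Algorithms break ties by a fixed order of the vertices.

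\paragraph{Labeled graphs.}
Each oriented edge has a label $\Lambda(u,v)=\Lambda(v,u)^{-1}$ in the group. A labeling $\mu$ of the vertices is \emph{consistent} if $\mu(v)=\mu(u)\Lambda(u,v)$ on every edge. A graph is \emph{null} if it has a consistent labeling. Equivalently, the labels along every cycle multiply to the identity. On a connected null graph, the label of one vertex can be chosen freely and determines all the others.

An \emph{instance} is a labeled graph $G$ with a set of deletable vertices and an undeletable \emph{root} $z$, such that $G-z$ is $K_{h-1}$-minor-free. So $G$ is $K_h$-minor-free. A \emph{solution} is a set $S$ of deletable vertices such that $G-S$ is null, and $\opt$ is its minimum size. We will always have a set $X\ni z$ such that $G-X$ is null.

\paragraph{Minor-free graphs.}
A $K_h$-minor-free graph has linearly many edges, and hence bounded degeneracy. Let $\cA$ and $\cF$ be families of connected sets, all pairwise disjoint. The \emph{trace} of $F\in\cF$ is the set of members of $\cA$ adjacent to $F$. Call $F$ \emph{wide} if its trace has at least $h$ members, and \emph{narrow} otherwise. A \emph{skeleton} of $\cF$ consists of all wide members and one \emph{representative} for each trace of a narrow member. The next lemma is standard.

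\begin{lemma}\label{lem:trace}
In a $K_h$-minor-free graph, a skeleton has $O(|\cA|+1)$ members, and their traces have total size $O(|\cA|)$.
\end{lemma}
\begin{proof}
Contract every set to a vertex. Delete all other vertices and all edges within $\cF$. While a member of $\cF$ has two non-adjacent neighbors, contract it into one of them. Each step adds an edge on $\cA$, so there are $O(|\cA|)$ steps. The remaining traces are cliques, so they have fewer than $h$ members. By degeneracy there are $O(|\cA|+1)$ cliques. The bound on the total size now follows from the edge bound.
\end{proof}

\begin{lemma}\label{lem:dfs}
Fix a depth-first search (DFS) forest of a graph of total weight $M$, and let $\tau>0$. One can find $O(M/\tau)$ disjoint vertical paths, each a single vertex or of weight at most $\tau$, such that every component of the rest is a full subtree of weight at most $\tau$.
\end{lemma}
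\begin{proof}
The vertices whose subtree weighs more than $\tau$ form a forest with at most $M/\tau$ leaves. Cut it into vertical paths at its branching vertices, and cut these paths greedily. Disjoint full subtrees of a DFS forest are non-adjacent.
\end{proof}

We also use a special case. Given a vertex set $W$, let $W^*$ consist of $W$, the lowest common ancestors of its pairs, and the roots of the trees that meet $W$. Take the single vertices of $W^*$ and the vertical paths strictly between consecutive ones. We call these $O(|W|)$ paths the \emph{paths of $W$}. The components of the rest are full subtrees that avoid $W$.

\begin{lemma}[\cite{Fre}, with the separator theorem of~\cite{AST}]\label{lem:div}
Given an $N$-vertex $K_h$-minor-free graph and $\rho\ge1$, one can find in polynomial time $O(N/\sqrt\rho)$ vertices whose removal leaves components with at most $\rho$ vertices and $O(\sqrt\rho)$ neighbors each.
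\end{lemma}

\paragraph{Candidate sets.}
We need candidate sets for a part of an instance. The proof is in the appendix.

\begin{lemma}\label{lem:cand}
Let $C\subseteq V(G)$, let $Z_0\subseteq C$ be a set of deletable vertices, and let $j\ge|X\cap C|$. Let $\cT$ be a family of disjoint connected sets outside $C$ that cover $N(C)$. In randomized polynomial time one can compute a set $Z$ with $X\cap C\subseteq Z\subseteq C$ and $|Z|\le2^{O(\log^2(j+|\cT|+2))}$ that has the following property.

Let $S$ be a solution with $S\cap C\subseteq Z_0$ and $|S\cap C|\le j$, such that each member of $\cT$ is a single vertex or avoids $S\cup X$. Then there is a solution $S'$ with $|S'|\le|S|$, $S'\setminus C=S\setminus C$ and $S'\cap C\subseteq Z\cap Z_0$.
\end{lemma}

This is our only use of randomness. Its error can be made $2^{-n^2}$, where $n$ is the size of the original input, and we call it $2^{O(n)}$ times. We cache its answers and assume from now on that no call fails. A failure can never make us accept a no-instance.

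\section{The generic framework}\label{sec:frame}
Recall that $b=\lceil\log g\rceil$. A \emph{split} is a triple $(D,A,\phi)$, where $D$ is a set of deletable vertices, $z\in A\subseteq V(G)\setminus D$, and $\phi$ is a consistent labeling of $G[A]$. The following lemma is the core of the paper.

\begin{lemma}\label{lem:key}
There is a constant $c$ with the following property. Given an instance, a set $X$, and $t\ge cb$, one can list $2^{O(\sqrt{tb})}$ splits in time $2^{O(\sqrt{tb})}n^{O(1)}$. If $\opt+|X|\le t$, then for some listed split and some minimum solution $S$:
\begin{enumerate}
\item[(i)] $D\subseteq S$, $A\cap S=\emptyset$, and $\phi$ extends to a consistent labeling of $G-S$;
\item[(ii)] every component $K$ of $G-D-A$ satisfies $|S\cap K|+|X\cap K|\le0.6t$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:frame}
Given an instance and $k$, one can find a minimum solution, or report that $\opt>k$, in time $2^{O(\sqrt{kb})}n^{O(1)}$.
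\end{theorem}
\begin{proof}
We give a procedure with input $(G,X,t)$. It returns a solution or nothing, and it returns a minimum solution if $\opt+|X|\le t$. We may assume $c\ge15$.

If $t<cb$, use the $4^tn^{O(1)}$ algorithm of~\cite{IWY}. To respect an undeletable vertex, replace it by $t+1$ copies joined by identity edges.

Otherwise go through the splits of Lemma~\ref{lem:key}. For each component $K$ of $G-D-A$, form an instance on $K$ and a new root $z'$. Each edge $(u,v)$ with $u\in A$ and $v\in K$ becomes an edge $(z',v)$ with label $\phi(u)\Lambda(u,v)$. Recurse on this instance with $(X\cap K)\cup\{z'\}$ and $\lfloor2t/3\rfloor$. If all calls return solutions, their union with $D$ solves $G$, because each labeling can be normalized to give $z'$ the identity. Return the smallest such union.

For the split promised by the lemma, $S\cap K$ solves the instance on $K$, and $0.6t+1\le2t/3$. By induction the union has size at most $|S|$. The sets $K$ of one split are disjoint, and the exponents $\sqrt{tb}$ decrease geometrically. So the running time is $2^{O(\sqrt{tb})}n^{O(1)}$. This also covers the base case, where $t=O(\sqrt{tb})$.

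To obtain $X$, insert the vertices one at a time, starting with $z$. Let $X$ consist of the previous solution, the new vertex and $z$, and take $t=2k+2$. Stop if no solution of size at most $k$ is returned.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}
We describe a polynomial-time decoder, and show that some message of $O(\sqrt{tb})$ bits makes it output suitable sets $D$ and $A$. Section~\ref{sec:sep} proves the separator lemmas that we need. Section~\ref{sec:cells} splits $G$ into pieces with short names. Section~\ref{sec:msg} selects the message.

\subsection{Results for minor-free graphs}\label{sec:sep}
Let $Q$ be a $K_h$-minor-free graph with weights $\nu$, and let $b\ge1$. Suppose that vertex sets called \emph{zones} are arranged in a rooted tree as follows.
\begin{itemize}
\item The root is $V(Q)$, and every other zone has at most half of the weight.
\item The children of a zone are disjoint, pairwise non-adjacent subsets of it.
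\item Each zone $R$ has a \emph{price} $\pi(R)\ge1$, which is at most half the price of its parent.
\item Each vertex $v$ has a \emph{length} $\omega(v)$. It is at least the price of the \emph{home} of $v$, the deepest zone containing $v$.
\end{itemize}
To \emph{buy} a set $Y$, we choose a family of zones closed under ancestors and pay their prices. We also pay a fee for each $v\in Y$. The fee may be $\omega(v)$ if the home of $v$ is chosen. It may be $b+\pi(R)$ if $v\in N(R)$ for a chosen zone $R$.

\begin{lemma}\label{lem:zones}
Some balanced separator can be bought for $O(L)$, where
\[L^2=\sum_v\omega(v)^2+\sum_R\pi(R)\,(b+\pi(R))\,(|N(R)|+1).\]
If there is only one zone, the separator can be found in polynomial time.
\end{lemma}
\begin{proof}
Call a set \emph{heavy} if it has more than half of the weight, and \emph{cheap} if it can be bought for $O(L)$, with the constant from the following claim.

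\medskip\noindent\emph{Claim. Let $U$ be connected and let $A_1,\dots,A_m\subseteq U$ be nonempty, with $1\le m<h$. There is a cheap $Y\subseteq U$ such that one of the following holds.}
\begin{enumerate}
\item[(a)] \emph{$Y$ lies in a connected set $B\subseteq U$ that meets every $A_i$, and no heavy component of $U-Y$ meets $B$.}
\item[(b)] \emph{No component of $U-Y$ meets every $A_i$.}
\end{enumerate}
\emph{Proof of the claim.} We define \emph{tiles}. Each vertex $v\in U$ is a tile, with guard $\{v\}$ and with its own length and home. For each zone $R$ that does not contain $U$, each component $K$ of $U\cap R$ is a tile. It has guard $N(K)\cap U\subseteq N(R)$, length $|N(K)\cap U|(b+\pi(R))$, and home $R$. In both cases the length pays the fees for the guard, and it is at least the price of the home.

A \emph{chain} is a sequence of tiles in which consecutive tiles meet or are adjacent. For $A\subseteq U$, let the ball $B_\theta$ be the union of the chains of total length at most $\theta$ whose first tile meets $A$. Its \emph{frontier} $Y_\theta$ consists of the vertices of $U\setminus B_\theta$ that lie in $A$ or are adjacent to $B_\theta$. A component of $U-Y_\theta$ that meets $A$ lies in $B_\theta$.

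The frontier meets a tile only during an interval of $\theta$ no longer than the tile. The interval starts when $A$ or the ball first touches the tile. Fix a zone $R$ that does not contain $U$. For its tiles, the interval starts at $0$ or when a vertex of $N(R)$ enters the ball. So the narrow tiles, those with guards of size less than $h$, account for at most $|N(R)|+1$ intervals of length $h(b+\pi(R))$. By Lemma~\ref{lem:trace}, the wide tiles have total length $O(|N(R)|(b+\pi(R)))$. The zones containing $U$ have total price at most $2L$. Hence for uniform $\theta\in[0,L]$, buying $Y_\theta$ with all zones that meet it costs $O(L)$ in expectation. So some radius gives a cheap frontier.

Let $A'_1=A_1$. Let $A'_{i+1}$ be the part of $A_{i+1}$ inside such a ball around $A'_i$. If $A'_m=\emptyset$, the union of the frontiers satisfies (b). Otherwise there is a chain of length at most $mL$ that meets every $A_i$. Let $Y$ be the union of its guards, and let $B$ be the union of its tiles and guards. A component of $U-Y$ that meets $B$ lies in a tile of a non-root zone, so it is not heavy. Consecutive homes are comparable in the tree. So each new home and its new ancestors cost at most the price of the previous home. Thus $Y$ is cheap, and (a) holds. \hfill$\lhd$

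\medskip
We now follow~\cite{AST}. We maintain a heavy connected set $U$ and disjoint, connected, pairwise adjacent sets $B_1,\dots,B_m$ outside $U$, each adjacent to $U$. Thus $m<h$. We also maintain cheap sets $Y_i$ with $N(U)\subseteq\bigcup_i(B_i\cap Y_i)$. Initially $m=0$ and $U$ is the heavy component of $Q$. If there is none, the empty set is balanced.

Apply the claim with $A_i=N(B_i)\cap U$, or with $A_1=U$ if $m=0$. If $U-Y$ has no heavy component, then $Y\cup\bigcup_iY_i$ is the separator. Otherwise let $U'$ be that component.
\begin{itemize}
\item In case (a), add the pair $(B,Y)$ and replace $U$ by $U'$.
\item In case (b), $U'$ misses some $A_i$. Move from $U$ to $B_i$ all components of $U\setminus U'$ that are adjacent to $B_i$. The new $U$ is connected and contains $U'$. Its neighbors in $B_i$ lie in $Y$, so we replace $Y_i$ by $Y$.
\end{itemize}
Then discard the sets $B_i$ that are no longer adjacent to $U$. The invariant is kept and $U$ shrinks. With one zone, the balls are found by shortest path computations.
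\end{proof}

The next lemma gives the thin separators.

\begin{lemma}\label{lem:thin}
Let $K$ be a connected $K_h$-minor-free graph with weights $w$ of total $J\ge2$. In polynomial time one can find a family $\cT_K$ of $O(J)$ disjoint connected sets, called \emph{terminals}, and a family of disjoint sets, called \emph{groups}, such that:
\begin{enumerate}
\item[(i)] $\bigcup\cT_K$ is a balanced separator;
\item[(ii)] the terminals with more than one vertex have total weight at most $1/10$;
\item[(iii)] the groups have total weight $O(J^{0.7})$;
\item[(iv)] each group is the union of between $1$ and $O(J^{0.2})$ terminals and one component of $K-\bigcup\cT_K$ adjacent to all of them;
\item[(v)] there are $O(J^{0.9})$ groups, and $O(J^{0.9})$ terminals lie in no group.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c_0$ be a large constant. Put $q=\lceil J^{0.1}\rceil$, $\theta=q^{-3}$, $\tau=1/(c_0J)\le\theta$ and $N=J/\tau$. Until the last paragraph, hidden constants do not depend on $c_0$.

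Apply Lemma~\ref{lem:dfs} with $\tau$. Call the paths and the wide remaining components \emph{blocks}. Each block is a single vertex or weighs at most $\tau$. The blocks and the representatives of the narrow components form a minor $G_0$ with $O(N)$ vertices. Lemma~\ref{lem:div} with $\rho=q^4$ gives a set $W_0$ in $G_0$. Let $W$ consist of the blocks in $W_0$ and the traces of the representatives in $W_0$. Then $|W|=O(N/q^2)$.

Call the components of $K-\bigcup W$ \emph{chambers}. A chamber without blocks is one of the narrow components. The blocks of any other chamber lie in one component of $G_0-W_0$. The neighbors of that chamber in $W$ are neighbors of this component, or lie in the trace of such a neighbor. So a chamber has at most $q^4$ blocks and $O(q^2)$ neighbors in $W$.

Call a block \emph{large} if it weighs more than $\theta$. Only $O(J/\theta)$ chambers weigh more than $\theta$ or have at least $h$ large neighbors, by Lemma~\ref{lem:trace}. Move all their blocks into $W$. This adds $O(q^7J)=O(N/q^2)$ blocks. Now every chamber weighs at most $\theta$ and has $O(q^2)$ neighbors, fewer than $h$ of them large.

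Take the minor formed by $W$ and a skeleton of the chambers. A representative receives the total weight of the narrow chambers with its trace. A block has length $1$, and a chamber of degree $d$ has length $1+d/q$. The degrees of the chambers sum to $O(|W|)$, so the squared lengths sum to $O(N/q^2)$. Lemma~\ref{lem:zones} with one zone gives a balanced separator $Y$ of total length $O(\sqrt N/q)$.

The terminals are the blocks in $Y$ and the neighbors of the chambers in $Y$. There are $O(\sqrt N)$ of them. A component of $K-\bigcup\cT_K$ is either a single chamber, or maps into one component of the minor minus $Y$. This gives (i). The terminals in (ii) weigh $O(\tau\sqrt N)=O(c_0^{-1/2})$, which is at most $1/10$ for large $c_0$.

Assign each terminal that is not large and is adjacent to a chamber of $Y$ to one such chamber. A chamber together with a nonempty set of assigned terminals is a group. This gives (iv). The groups weigh $O(J\theta)$, and the two numbers in (v) are at most $h|Y|=O(J/q)$.
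\end{proof}

We now make this work for weights that the decoder does not know.

\begin{lemma}\label{lem:learn}
There is a polynomial-time decoder with the following property. Let $K$ be a connected $K_h$-minor-free graph, let $Z\subseteq V(K)$, and let $\nu:Z\to\{0,1,2\}$ have total $J\ge2$. From $K$, $Z$ and some string of $O(\log^2(|Z|+2))$ bits, the decoder computes $O(J)$ terminals and groups that satisfy (iv) and (v) of Lemma~\ref{lem:thin}, such that:
\begin{enumerate}
\item[(i$'$)] every component of $K-\bigcup\cT_K$ has $\nu\le0.9J$;
\item[(ii$'$)] every terminal with more than one vertex has $\nu=0$;
\item[(iii$'$)] the groups have $\nu=O(J^{0.7})$ in total.
\end{enumerate}
\end{lemma}
\begin{proof}
Keep a probability distribution $p$ on $Z$, initially uniform. In each round apply Lemma~\ref{lem:thin} with $w=Jp$. Let $E_1$ be the union of the terminals with more than one vertex. Let $E_2$ be the union of the groups, and let the integer $m=O(J^{0.7})$ be the bound on $w(E_2)$.

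If a component $E$ has $\nu(E)>0.9J$, put $\xi=\mathbf 1_E$. Otherwise, if $\nu(E_1)\ge1$ or $\nu(E_2)>10m$, put $\xi=\mathbf 1_{E_1}+\mathbf 1_{E_2}/(10m)$. Otherwise stop. Then multiply $p$ by $1+\xi$ and normalize.

The potential $\sum_v\nu(v)\log p(v)$ starts at $-J\log|Z|$ and is never positive. A round raises it by at least
\[\sum_v\nu(v)\log(1+\xi(v))-1.5\sum_vw(v)\xi(v).\]
This is at least $0.9J-0.75J$ in a round of the first kind. It is at least $1-0.3$ in a round of the second kind. So there are $O(\log|Z|)$ rounds of the first kind and $O(J\log|Z|)$ rounds in all. The string gives $J$ and the number of rounds. For each round of the first kind it gives its position and a vertex of $E\cap Z$. The decoder replays the process.
\end{proof}

\subsection{Constructing the cells and pieces}\label{sec:cells}
Fix a minimum solution $S$, and put $\nu(V')=|S\cap V'|+|X\cap V'|$. Then $\nu(V(G))\le t$. A set with $\nu=0$ is \emph{clean}. A clean set is null.

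We build top-down a tree of vertex sets called \emph{cells}. Along the way we create disjoint connected sets called \emph{pieces}, each clean or a single vertex. The construction may look at $S$. It also modifies $S$, but only inside the current cell and without changing $|S|$. A cell $C$ with $j=\nu(C)\ge1$ comes with the following data.
\begin{itemize}
\item The set $\partial C$ of pieces outside $C$ that are adjacent to it. They cover $N(C)$, and $|\partial C|\le2j^{0.95}$.
\item A family $\cT_C$ of $O(j^{800})$ disjoint connected sets outside $C$ that cover $N(C)$. Each is clean or a single vertex, and each lies within one piece.
\item A set $Z_0$ of deletable vertices with $S\cap C\subseteq Z_0\subseteq C$.
\end{itemize}
The root cell is $V(G)$, with all deletable vertices in $Z_0$. Let $j_0$ be a large constant and $j'=j^{1/40}$. We process $C$ in five steps. If $j\le j_0$, we skip Steps 2 and 3 and call the components of $G_C$ leaves.

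\paragraph{Step 1: candidates.}
Apply Lemma~\ref{lem:cand} and replace $S$ by $S'$. We have $\log|Z|=O(\log^2(j+2))$. Let $G_C$ be $G[C]$ with each component of $G[C]-Z$ contracted. We identify sets in $G_C$ with their preimages. The children of $C$ will take their sets $Z_0$ from $Z\cap Z_0$, so the contracted vertices stay clean.

\paragraph{Step 2: splitting.}
A component of $G_C$ with $\nu>j'$ is a \emph{host}. Apply Lemma~\ref{lem:learn} to each host $K$. Each clean group becomes a piece, and so does each terminal outside the clean groups. By (iii$'$), (iv) and (v), this makes $O(\nu(K)^{0.9})$ pieces. The components of $K-\bigcup\cT_K$ with $\nu>j'$ are again hosts and are treated in the same way.

The value of $\nu$ falls geometrically along nested hosts. Hence this step makes $O(j/j'^{\,0.1})$ pieces. Call the components of $G_C$ minus these pieces \emph{leaves}. A leaf has $\nu\le j'$. It is a component of $G_C$, or of $K-\bigcup\cT_K$ for a host $K$ that we call its \emph{owner}.

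\paragraph{Step 3: children.}
Take traces with respect to $\partial C$ and the pieces of Step 2. Let $\Pi$ be the trace of a narrow leaf that is not clean. Its owner $K$ is the deepest host that contributes a piece to $\Pi$, so $\Pi$ determines $K$. Consider the components of $K-\bigcup\cT_K$, or of $G_C$ if there is no owner. List those that meet $Z$, avoid the pieces in $\Pi$, have all their neighbors in these pieces, and are adjacent to each of them. Order them by their first vertex in $Z$.

The list consists of hosts and of leaves with trace $\Pi$. Indeed, a component that belongs to a clean group is adjacent to a terminal of that group, so it is excluded. Cut the list at the hosts, and then cut it greedily into intervals with $\nu\le2j'$. Call the union of an interval a \emph{bundle}.

A \emph{parcel} is a wide leaf or a bundle that is not clean. Write $\partial F$ for the pieces adjacent to a parcel $F$. Every host makes a piece and lies in at most one list. So Lemma~\ref{lem:trace} gives
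\[\sum_F(1+|\partial F|)=O(j/j'^{\,0.1}+|\partial C|+j/j')=O(j/j'^{\,0.1}).\]
A parcel $F$ becomes a child of $C$ if
\[\nu(F)\ge(1+|\partial F|)\,j'^{\,0.05}\qquad\text{and}\qquad|\partial F\cap\partial C|<h.\]
The parcels that fail the first condition have total $\nu=O(j/j'^{\,0.05})$. By Lemma~\ref{lem:trace}, only $O(|\partial C|)$ parcels fail the second, and they have total $\nu=O(j^{0.975})$. So the parcels that are not children have total $\nu=O(j^{1-\epsilon})$, where $\epsilon=1/800$.

A child $F$ satisfies $j^{1/800}\le\nu(F)\le2j^{1/40}$ and $|\partial F|\le2\nu(F)^{0.95}$. Let $\cT_F$ consist of the pieces in $\partial F\cap\partial C$ and the terminals of all hosts that contain $F$. These are $O(j)=O(\nu(F)^{800})$ sets, as required.

\paragraph{Step 4: the remaining leaves.}
In each leaf that is not clean and not in a child, take a DFS tree in $G_C$. The paths of the vertices of $S\cup X$ in this leaf become pieces. This makes $O(j^{1-\epsilon})$ pieces.

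\paragraph{Step 5: free components.}
What remains of $C$ outside its pieces and children consists of clean leaves and clean DFS subtrees. Call them \emph{free components}. They are adjacent only to pieces. Take a skeleton of them with respect to $\partial C$ and the pieces made in $C$. Call its representatives \emph{stand-ins}.

\medskip
The \emph{nodes created in $C$} are the pieces made in $C$ and the members of this skeleton. Let $Q$ be the minor of $G$ whose vertices are the nodes of all cells. Every vertex of $G$ lies in a piece or a free component, and every vertex of $S\cup X$ is a piece. Different children of a cell are non-adjacent. So of two adjacent nodes, one is created in some cell $C$, and the other is created in $C$ or lies in $\partial C$.

Put $a(C)=\log^5(\nu(C)+2)$, and put $a(P)=a(C)$ for a node $P$ created in $C$. For a child $F$ of $C$ we have $a(F)\le a(C)/2$ and $a(C)=O(a(F))$. Let $m(C)$ be $|\partial C|$ plus the number of nodes created in $C$. Then $m(C)=O(\nu(C)^{1-\epsilon})$. The cells containing a given vertex have geometrically decreasing values of $\nu$. Charging each cell to its vertices of $S\cup X$ therefore gives
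\begin{equation}\label{eq:sum}
\sum_C(m(C)+1)\,a(C)^2=O(t).
\end{equation}

The decoder \emph{knows} a cell $C$ if it has $C$, $\nu(C)$, $\cT_C$ and $Z_0$, and knows all ancestors of $C$. It can then compute $Z$ and $G_C$. To know the root it needs only $\nu(V(G))$.

\begin{fact}\label{fact:name}
If the decoder knows $C$, then $O(a(C))$ bits suffice to make it know a given child of $C$. They also suffice to name a given node that is created in $C$ or lies in $\partial C$. Here naming a node means computing it, except for a stand-in. For a stand-in the decoder computes its neighbors in $Q$ and a clean connected set adjacent to all of them.
\end{fact}
\begin{proof}
A host is reached through $O(\log j)$ nested hosts. Each is given by a vertex of $Z$ and a string from Lemma~\ref{lem:learn}. This takes $O(a(C))$ bits. A piece of Step 2 is given by its host and an index. A piece of $\partial C$ either was made in Step 2 of the parent, or is a member of $\cT_C$.

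Call a vertex of $G_C$ \emph{visible} if it lies in $Z$ or is adjacent to at least $h$ members of $Z\cup\cT_C$. By Lemma~\ref{lem:trace} there are $O(|Z|+|\cT_C|)$ visible vertices. A leaf with a visible vertex is given by that vertex and its owner. A bundle is given by its owner, its trace and two vertices of $Z$. A child is given by its parcel, its value of $\nu$, and fewer than $h$ pieces of $\partial C$.

A piece of Step 4 is given by its leaf and at most four vertices of $Z$. A free subtree with a visible vertex $x$ hangs from the lowest common ancestor of $x$ and some $y\in Z$. So it is given by its leaf, $x$ and $y$.

A free component without a visible vertex is a single contracted vertex. It is narrow, since each adjacent member of $Z\cup\cT_C$ lies in one piece. For such a stand-in we name its neighbors, and the decoder takes the first contracted vertex adjacent to all of them. For any other stand-in we name the component itself and its neighbors.
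\end{proof}

\subsection{Bounding the length of the message}\label{sec:msg}
A message lists, in preorder, a family of cells closed under ancestors. Each cell is followed by names of nodes, each marked \emph{delete} or \emph{pin}. Deleting a node puts it in $D$, and pinning it puts it in $A$. To pin a stand-in, the decoder puts its clean connected set in $A$. The message also marks each neighbor of the stand-in, to be deleted if it lies in $S$ and pinned otherwise. A listed cell $C$, or a name that follows it, takes $O(a(C))$ bits. So two messages can be merged into one whose length is at most the sum of their lengths.

\paragraph{Clusters.}
Give each node $P$ the weight
\[\lambda(P)=a(P)+\sum_{P'\text{ adjacent to }P}\min\{a(P),a(P')\}+\sum_{C:\,P\in\partial C}a(C).\]
There are $O(m(C))$ edges of $Q$ whose deeper end is created in $C$. So \eqref{eq:sum} gives $\lambda(V(Q))=O(t)$.

Call the nodes in $S$ \emph{solution nodes}. Apply Lemma~\ref{lem:dfs} to the rest of $Q$, with weights $\lambda$ and $\tau=b$. The paths, and the members of a skeleton of the remaining components, are the \emph{clusters}. There are $O(t/b)$ of them. Call the representatives in this skeleton \emph{proxies}, and call the components outside the skeleton \emph{appendages}. Each appendage has a proxy that is adjacent to the same clusters. Appendages have $\lambda\le b$, and so does every cluster that is not a path with a single node.

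Let $Q'$ be $Q$ with every cluster and every appendage contracted. Each vertex $v$ of $Q'$ has an \emph{action}.
\begin{itemize}
\item A solution node is deleted.
\item For an appendage, all adjacent solution nodes are deleted.
\item For a cluster, all its nodes are pinned. For a proxy, so are all nodes of the adjacent clusters.
\end{itemize}
The action of a cluster adds to $A$ one connected set disjoint from $S$.

\paragraph{Zones.}
For each cell $C$, the vertices of $Q'$ contained in $C$ form a zone $R_C$ of price $a(C)$. We identify the zone with the cell. Every vertex of $N(R_C)$ contains a node of $\partial C$, so $|N(R_C)|\le|\partial C|$. Since children are non-adjacent, the home of a vertex $v$ of $Q'$ is the cell in which one of its nodes was created.

Let $\omega(v)$ be $a(v)$ for a solution node and $\lambda(v)$ for an appendage. For a cluster, let $\omega(v)$ be $b$ plus the price of its home. With the weights $\nu$, all assumptions of Lemma~\ref{lem:zones} hold. Appendages contribute at most $b\lambda(V(Q))$ to $L^2$. Together with \eqref{eq:sum} and the number of clusters, this gives $L^2=O(tb)$.

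\begin{fact}\label{fact:fee}
If the home of $v$ is listed, its action takes $O(\omega(v))$ more bits. If a cell $C$ with $v\in N(R_C)$ is listed, its action takes $O(b+a(C))$ more bits.
\end{fact}
\begin{proof}
Suppose that $v$ is a solution node or a cluster with $\lambda(v)>b$. Then $v$ is a single node and is not a proxy. It is created in its home, and in the second case it lies in $\partial C$. So Fact~\ref{fact:name} applies.

Now let $\lambda(v)\le b$. In the second case $v$ contains a node of $\partial C$, so its home is an ancestor of $C$ and is listed. List every cell whose boundary $\partial$ contains a node of $v$. This takes $O(\lambda(v))$ bits. Since $v$ is connected, the listed family stays closed under ancestors. It now contains every cell in which a node of $v$ was created.

Let $P$ be a node of $v$, created in the cell $C'$, and let $P'$ be a neighbor of $P$. If $P'$ is created in a cell deeper than $C'$, that cell has $P$ in its boundary and is listed. Otherwise $P'$ is created in $C'$ or lies in $\partial C'$. In both cases $P'$ is named with $O(\min\{a(P),a(P')\})$ bits. So $O(\lambda(v))$ bits name all nodes of $v$ and all their neighbors.

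It remains to pin the fewer than $h$ clusters adjacent to a proxy $v$. Those with $\lambda>b$ are neighbors that we have just named. The home of any other one contains a node of $v$ or has one in its boundary, so it is listed. By the argument above, such a cluster takes $O(b)$ bits.
\end{proof}

\paragraph{Completing the proof.}
Lemma~\ref{lem:zones} gives a balanced separator $Y$ of $Q'$ that can be bought for $O(\sqrt{tb})$. By Fact~\ref{fact:fee}, a message of $O(\sqrt{tb})$ bits performs the actions of all its vertices. Add $z$ to $A$. Then $D\subseteq S$ and $A\cap S=\emptyset$.

Each cluster in $Y$ has a fee of at least $b$, so $G[A]$ has $O(\sqrt{t/b})$ components. Hence it has $g^{O(\sqrt{t/b})}=2^{O(\sqrt{tb})}$ consistent labelings. The algorithm decodes all messages of the required length and discards those that violate this bound or do not give a split. It lists the others with all consistent labelings. One of the listed splits satisfies (i).

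For (ii), note that an appendage in $Y$ has a fee of at least $\lambda\ge\nu/2$. So these appendages have total $\nu=O(\sqrt{tb})$. Let $x,y\in S\cup X$ lie outside them and be joined by a path in $G-D-A$. Replace each narrow free component on the path by its stand-in. This gives a walk in $Q$.

The walk visits no pinned or deleted node. Indeed, such a node lies in $A\cup D$ unless it is a stand-in, and then all its neighbors do. So the corresponding walk in $Q'$ meets $Y$ only in appendages. It enters and leaves such an appendage through clusters, because the adjacent solution nodes are deleted. These clusters are adjacent to the proxy of the appendage. The proxy is not in $Y$, since otherwise they would be pinned. Rerouting through proxies shows that $x$ and $y$ lie in one component of $Q'-Y$.

Thus each component of $G-D-A$ has $\nu\le t/2+O(\sqrt{tb})$. This is at most $0.6t$ if $c$ is large enough. Lemma~\ref{lem:key} follows. \qed

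\section{Applications of the framework}\label{sec:app}
\subsection{Group Feedback Vertex Set and Group Feedback Edge Set}
For GFVS, add an isolated root and apply Theorem~\ref{thm:frame}. For GFES, subdivide each edge, keep its label on one half, and give the other half the identity. Make only the new vertices deletable. Subdivision preserves $K_{h-1}$-minor-freeness because $h\ge5$. This proves Theorem~\ref{thm:main}. The same subdivision handles the edge versions below.

\subsection{Bipartization, Multiway Cut and Multicut}
\begin{theorem}
On $H$-minor-free graphs there are randomized algorithms with running time
\begin{enumerate}
\item[(i)] $2^{O(\sqrt k)}n^{O(1)}$ for OCT and EB;
\item[(ii)] $2^{O(\sqrt{k\log r})}n^{O(1)}$ for \textsc{Vertex} and \textsc{Edge Multiway Cut} with $r\ge2$ undeletable terminals;
\item[(iii)] $2^{O(r\log r+\sqrt{k\log r})}n^{O(1)}$ for \textsc{Vertex} and \textsc{Edge Multicut} with $r\ge2$ pairs of undeletable terminals.
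\end{enumerate}
\end{theorem}
\begin{proof}
For (i), label every edge by $1\in\mathbb Z_2$. For (ii), label every edge by $0\in\mathbb Z_r$. Join the root to the $i$-th terminal by an undeletable edge with label $i$. The graph is then null exactly when no two terminals are connected away from the root. For (iii), try every map from the terminals to $\mathbb Z_{2r}$ that separates each pair, and use its values as the labels of the root edges.
\end{proof}

For \textsc{Edge Multiway Cut}, discard the components with at most one terminal. A yes-instance then has $r\le2k$, so the exponent is $O(\sqrt{k\log k})$.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}
We use an intermediate \emph{assignment problem}. Its input is a connected plane bipartite graph on \emph{tokens} and \emph{hubs}, in which each token has degree two or three. Every vertex carries a vector in $\mathbb F_2^m$. The vectors of the tokens are nonzero, and all vectors together sum to zero. Each token must be assigned to an adjacent hub. A hub is \emph{satisfied} if its vector and those of its assigned tokens sum to zero. The task is to satisfy all hubs.

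\paragraph{From 3-SAT to linear equations.}
For each literal occurrence take two bits $u\le u'$, where $u'$ is the truth value of the literal. Linear equations over $\mathbb F_2$ say that the occurrences of each variable agree, and that the bits $u$ in each clause sum to $1$. The formula is satisfiable if and only if these at most $2N$ equations $Ax=y$ have a solution with $u\le u'$ in every pair.

Put $s=\lfloor m/3\rfloor$ and $p=\lceil N/s\rceil$. After padding, split the pairs into $p$ blocks of size $s$, and the equations into $2p$ blocks of size $s$. Fix independent vectors $e_1,\dots,e_{2s},f_1,\dots,f_s$. View the submatrix $A_{ij}$ for variable block $i$ and equation block $j$ as a map from the span of the $e_l$ to the span of the $f_l$.

\paragraph{From equations to assignments.}
Place hubs $q_{ij}$, for $i\le p$ and $j\le2p$, in a grid. Place a hub $\infty$ outside, and put $q_{i,2p+1}=\infty$.
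\begin{itemize}
\item For $j\le2p+1$ and $l\le2s$, the row token $(i,j,l)$ has the vector $\varphi_{ijl}=e_l+\sum_{j'\ge j}A_{ij'}e_l$. It is adjacent to $q_{ij}$, and to $q_{i,j-1}$ if $j>1$. Let $x_{ijl}=1$ if it is assigned to $q_{ij}$, and $x_{ijl}=0$ otherwise.
\item Between $q_{ij}$ and $q_{i+1,j}$ place $s$ column tokens with the vectors $f_1,\dots,f_s$. Let $y_{ij}$ be the sum of those assigned to $q_{i+1,j}$. Put $y_{0j}=0$, and let $y_{pj}$ be the $j$-th block of $y$.
\item For each pair of bits $(l,l+1)$ in row $i$, add a hub $q'$ with vector $0$. Join the token $(i,1,l)$ to $q'$ and $\infty$. Join the token $(i,1,l+1)$ to $q'$. Add a token with the vector $\varphi_{i,1,l}+\varphi_{i,1,l+1}$, adjacent to $q'$ and $\infty$.
\end{itemize}
The last gadget is a four-cycle with a chord, up to subdivision, with $q_{i1}$ and $\infty$ on its outer face. So the whole graph is planar. The hub $q'$ is satisfied when it receives all three tokens or none. Hence it allows exactly the values with $x_{i,1,l}\le x_{i,1,l+1}$.

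Choose the vector of $q_{ij}$ to absorb the constant terms, so that $q_{ij}$ is satisfied exactly when
\[\sum_l\bigl(x_{ijl}\varphi_{ijl}+x_{i,j+1,l}\varphi_{i,j+1,l}\bigr)+y_{i-1,j}+y_{ij}=0.\]
The $e$-coordinates say that $x_{ijl}$ does not depend on $j$. Writing $x_i$ for this block of values, the $f$-coordinates then say that $y_{ij}=y_{i-1,j}+A_{ij}x_i$. So the grid hubs can all be satisfied exactly when $Ax=y$. Choose the vector of $\infty$ to make the total zero. It is then satisfied whenever all other hubs are. There are $O(p^2s)=O(N^2/m)$ tokens.

\paragraph{From assignments to GFES and GFVS.}
Let $G$ be the planar dual, so its faces are the tokens and hubs. Let $k$ be the number of tokens. The vectors sum to zero, so we can label the edges such that the labels around each face sum to its vector. The label of a cycle is then the sum of the vectors of the faces inside it. Deleting an edge merges its two faces. The remaining graph is null exactly when each merged face has total vector zero.

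Each token face needs a deleted edge, and no two token faces share an edge. So a solution of size $k$ merges each token with exactly one hub. Such solutions correspond to the satisfying assignments.

For GFVS, subdivide every edge of $G$. Inside each token face, join the subdividing vertices in a cycle. Give the inner face the vector of the token and the other new faces the vector $0$, and relabel the edges accordingly. The $k$ new cycles are disjoint and not null, so a solution of size $k$ consists of one vertex from each. Deleting such a vertex merges the inner face with one hub and with some zero faces of the same token. Again the solutions correspond to the satisfying assignments. \qed

\section{Conclusion and future work}
We have shown that GFVS and GFES on $H$-minor-free graphs take time $2^{O(\sqrt{k\log g})}n^{O(1)}$. A smaller exponent, at any growth rate of $\log g$ up to $k$, would give a subexponential algorithm for 3-SAT.

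Three questions remain. First, our algorithm is randomized, although only in the linear representation of a gammoid. The methods of Koana and Kumabe~\cite{KK} may remove this. Second, Theorem~\ref{thm:lower} uses the groups $\mathbb Z_2^m$, and other families of groups may be easier. Third, we do not claim that our dependence on $r$ for \textsc{Multiway Cut} and \textsc{Multicut} is optimal, and we have not optimized the dependence on $H$.

\appendix
\section{Proof of Lemma~\ref{lem:cand}}
We need a small set of original vertices that contains a minimum multiway cut for every partition of the terminals. The main theorem of~\cite{ESW} is stated for cut values, so we give a proof for minor-free graphs. It follows the plan of~\cite{Wah} and uses the matroid argument of~\cite{KW}.

Let $G$ be $K_h$-minor-free, and let $T$ be a set of terminals with positive integer capacities $w$ of total $\kappa$. Every other vertex is \emph{open}, with capacity $1$, or \emph{locked}, with capacity $\infty$. A \emph{request} is a set $T_0\subseteq T$ with a partition of $T\setminus T_0$. A \emph{cut} for it is a set $S$, disjoint from $T_0$, such that no component of $G-T_0-S$ meets two parts. A cut may contain terminals. It is \emph{minimum} if its capacity is.

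\begin{lemma}\label{lem:cover}
In randomized time polynomial in $|G|$ and $\kappa$, one can find a set $Z$ of at most $f(\kappa)=2^{O(\log^2(\kappa+2))}$ open vertices such that every request has a minimum cut inside $Z\cup T$.
\end{lemma}
\begin{proof}
We use induction on $\kappa$. For $\kappa\le1$ take $Z=\emptyset$. Put $f'=f(\lfloor\kappa/2\rfloor)\ge1$ and $M=8h\binom{8h}h$. Call a terminal \emph{heavy} if its capacity is at least $\kappa/M$. Call a request \emph{tame} if neither $T_0$ nor any minimum cut contains a heavy terminal.

For any request, take a minimum cut with as many heavy terminals as possible. Let $T'$ be the set of heavy terminals in this cut or in $T_0$. The remaining request in $G-T'$ is tame. So it suffices to handle the tame requests in each of the at most $2^M$ graphs $G-T'$, and to take the union of the results. Fix one such graph and call it $G$. We repeatedly lock open vertices by two rules. Neither changes the optimum of a tame request, so tame requests stay tame.

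\medskip\noindent\emph{Rule 1.}
For a set $B$ put $\delta B=N(B)\cup(B\cap T)$. Call $B$ \emph{slim} if $w(\delta B)\le\kappa/2$. Fix a DFS forest. For each vertical path or full subtree $P$, find by a minimum cut computation a set $B_P\supseteq P$ that minimizes $w(\delta B_P)$. Suppose that some $B=B_P$ is slim and has more than $2f'$ open vertices. Apply the induction to $G[B\cup N(B)]$ with terminals $\delta B$. Lock the open vertices of $B$ that are not in the result.

To see that this is safe, take a minimum cut $S$. It induces a request on $\delta B$: remove the vertices in $S\cup T_0$, and partition the others by the components of $G-T_0-S$. The part of $S$ in $B\setminus T$ can be replaced by any minimum cut for this request.

If Rule 1 does not apply, then every connected slim set $A$ has $O(\kappa^2f')$ open vertices. Indeed, take the paths of $N(A)$. They divide $A$ into $O(\kappa)$ vertical paths and some pairwise non-adjacent full subtrees. For each such part $P$, the set $B_P$ is slim, so it has at most $2f'$ open vertices. A subtree adjacent to a path $P$ lies in $B_P$ or meets $N(B_P)$, and at most $\kappa/2$ subtrees do the latter. So $P$ and its adjacent subtrees have $O(\kappa f')$ open vertices. Every subtree is adjacent to one of the paths or is all of $A$.

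\medskip\noindent\emph{Rule 2.}
Suppose that Rule 1 does not apply. Direct every edge both ways. Replace each terminal $x$ by $w(x)$ copies, and each locked vertex by $\kappa+1$ copies. Give each open vertex $u$ an extra copy $u'$ that has only the incoming arcs. Call a set \emph{independent} if it is linked from the terminal copies by disjoint paths. This is a gammoid of rank at most $\kappa$. It has a linear representation that can be found in randomized polynomial time, with exponentially small error~\cite{Marx}. Let $x_u$ be the vector of $u'$.

Let $\sigma=O(\kappa^3f')$ be the bound obtained below. From the tensors $x_u^{\otimes M}$, remove a basis of their span, and repeat this $\sigma$ times in total. Mark the at most $\sigma\kappa^M$ vertices removed. Lock one unmarked open vertex, if there is any.

We show that a vertex $v$ is marked if it lies in all minimum cuts of a tame request. Let $S$ be one of these cuts. Deleting all terminals is a cut, so $w(S\cup T_0)\le\kappa$.

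\emph{At most $M$ parts meet a component of $G-T_0-S$ that is not slim.} This is clear if $\kappa\le M$. Otherwise all vertices of $S\cup T_0$ have capacity less than $\kappa/M$. At most three components contain terminals of capacity more than $\kappa/4$. Suppose that $8h$ components have neighborhoods of capacity more than $\kappa/4$. Then the vertices adjacent to at least $h$ of them have capacity more than $\kappa/8$. So some $h$ of the components have common neighbors of capacity more than $h\kappa/M$, hence more than $h$ common neighbors. This gives a $K_h$ minor.

Choose parts $T_1,\dots,T_M$, possibly with repetitions, that include all these parts. Let $I_i$ consist of the copies of the terminals in $T_i\cup T_0\cup S$ and of the vertices in $S\setminus T$.

\emph{The set $I_i\cup\{v'\}$ is independent.} Suppose not, and remove the terminal copies in $I_i$. By Menger's theorem, some inclusion-minimal set $Y$ of size at most $|S\setminus T|$ separates the remaining sources from $(S\setminus T)\cup\{v'\}$. By minimality, $Y$ contains all or none of the copies of each terminal, no locked vertex, and both or neither of $v$ and $v'$.

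Then $(S\cap T)\cup(Y\setminus\{v'\})$ is a cut. Indeed, consider a path between different parts that avoids $T_0\cup(S\cap T)$ and has no terminal inside. It meets $S\setminus T$, and one of its ends is outside $T_i$. So it meets $Y$. This cut is cheaper than $S$ if $v'\in Y$, and it avoids $v$ otherwise. Both are impossible.

Hence there are linear forms $\ell_i$ that vanish on $I_i$ and not on $x_v$. Let $u\notin S$ be open with $\ell_i(x_u)\ne0$ for all $i$. Then $I_i\cup\{u'\}$ is independent, so $u$ is reachable in $G-T_0-S$ from a terminal outside $T_i$. As this holds for all $i$, the vertex $u$ lies in one of at most $\kappa$ slim components that contain terminals. So $\ell_1\otimes\dots\otimes\ell_M$ is nonzero on at most $\sigma=O(\kappa^3f')$ of the tensors, including that of $v$. If $v$ were unmarked, each of the $\sigma$ bases would contain another such tensor. This is a contradiction.

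\medskip
When neither rule applies, at most $\sigma\kappa^M$ vertices are open. So $f(\kappa)\le\kappa^{O(1)}f(\lfloor\kappa/2\rfloor)$ suffices. Each recursive call locks at least half of the open vertices passed to it, and the recursion has depth at most $\log\kappa$. So there are $\kappa^{O(1)}|G|$ calls.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cand}]
Each member of $\cT$ with more than one vertex is null. Contract it, and adjust the labels of its edges by a consistent labeling. Let $T$ consist of the members of $\cT$, now single vertices, and of $X\cap C$. The graph $G_0=G[C\setminus X]$ is null. After the usual switching by a consistent labeling, we may assume that all its edges have the identity label.

Let $x\in T$. If $x\notin S$, then $S$ separates in $G_0$ the ends of any two edges from $x$ with different labels. This is a node multiway cut condition. Compute a $2$-approximate cut $B_x\subseteq V(G_0)$ for it~\cite{GVY}. If $|B_x|>2j$, then $x\in S$ for every solution under consideration, and we ignore $x$. Let $T^*$ consist of the other vertices $x\in T$ and their sets $B_x$. It has size polynomial in $j+|\cT|$.

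For a component $K$ of $G_0-T^*$ and an adjacent $u\in T^*$, all edges from $u$ to $K$ have the same label $\ell(u,K)$. Let $\mu$ be a consistent labeling of $G-S$. Say that $u\notin S$ \emph{proposes} the value $\mu(u)\ell(u,K)$ to $K$. The set $S\cap K$ cuts all paths through $K$ between vertices with different proposals. Conversely, any subset of $K\cap Z_0$ that does so can replace $S\cap K$. If all proposals to $K$ agree, the empty set will do.

For a pair $u,v\in T^*$, give each component adjacent to both the value $\ell(u,K)\ell(v,K)^{-1}$. If $u,v\notin S$, then at most $j$ of these values differ from $\mu(u)^{-1}\mu(v)$, since each such component meets $S$. If there are at most $2j$ components for the pair, mark them all. Otherwise, if one value is taken by all but at most $j$ of them, mark the exceptions. Every component that receives different proposals is marked, and only $O(j|T^*|^2)$ components are marked.

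For each marked $K$, apply Lemma~\ref{lem:cover} to $K$ together with its neighbors in $T^*$ and the edges that join them to $K$. These neighbors are the terminals, with capacity $j+1$. The vertices of $K\cap Z_0$ are open and the others are locked. Let $Z$ be the union of the results, of $X\cap C$, and of $T^*\cap C$.

Given $S$, let $T_0$ consist of the terminals in $S$, and partition the other terminals by their proposals. This request has the cut $S\cap K$ of capacity at most $j$, so its minimum cuts avoid the terminals. Replace $S\cap K$ by a minimum cut inside $Z$ if $K$ is marked, and by the empty set otherwise. The result is the required solution $S'$.
\end{proof}
\end{document}
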